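\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Universal sets, and Wetzel families on the disc and the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E50, 30D20, 30E05}
\keywords{Wetzel's Problem, universal sets, entire functions, large continuum}

\begin{document}

\begin{abstract}
A set of fewer than continuum many complex numbers is \emph{universal} if every other such set can be mapped into it by a non-constant entire function. Erd\H{o}s' solution of Wetzel's Problem rests on the existence of universal sets under the Continuum Hypothesis, and Schilhan-Weinert~\cite{SW} obtained one with $\cc=\aleph_2$. We prove that universal sets are consistent with every successor value of $\cc$; no other value is possible. More generally, for any value of $\cc$ it is consistent that, for each infinite $\mu<\cf(\cc)$, a single set of size $\mu$ receives all sets of size $\mu$. We use the construction to produce a model with a Wetzel family on the unit disc but none on the plane. These results answer two questions of Schilhan-Weinert.
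\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

Wetzel asked whether a family of analytic functions that takes only countably many values at each point has to be countable. The answer depends on the Continuum Hypothesis (CH), and it does not depend on the domain of the functions:

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm_Erdos}
For any domain $\Omega\subseteq\C$, CH holds if and only if some uncountable family of holomorphic functions on $\Omega$ takes only countably many values at each point of $\Omega$.
\end{theorem}

The construction under CH rests on an interpolation lemma: any countable subset of $\C$ can be mapped into any dense subset of $\C$ by a non-constant entire function. Cody-Cox-Lee~\cite{CCL} used a two-sided, real version of this lemma to show that CH is equivalent to the existence of their sparse analytic systems. These interpolation arguments treat one point at a time, and so are confined to countable sets. The present paper is about what replaces them when the continuum $\cc$ is large.

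A \textbf{Wetzel family on $\Omega$} is a family $\mathcal F$ of $\cc$ many holomorphic functions on $\Omega$ such that
\[
\big|\{f(z) : f\in\mathcal F\}\big|<\cc\quad\text{for every } z\in\Omega.
\]
Erd\H{o}s~\cite{Erdos} asked whether a Wetzel family on $\C$ can be constructed without CH. Kumar-Shelah~\cite{KS} showed that there is none in the Cohen model, and that there can be one with $\cc=\aleph_{\omega_1}$. Schilhan-Weinert~\cite{SW} then showed that there can be one with any value of $\cc$.

Those two constructions do not recover the interpolation lemma, since the set of permitted values varies with the point. Call $Y\subseteq\C$ \textbf{$\boldsymbol\mu$-universal} if $|Y|<\cc$ and, for every $X\subseteq\C$ with $|X|\le\mu$, there is a non-constant entire $f$ with $f[X]\subseteq Y$. Following~\cite{SW}, call $Y$ \textbf{universal} if it is $\mu$-universal for every $\mu<\cc$. Schilhan and Weinert proved the following:
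\begin{itemize}
\item If there is a universal set, then there is a Wetzel family on $\C$, and $\cc$ is a successor cardinal.
\item Martin's Axiom with $\neg$CH implies that there is no universal set, although it is compatible with a Wetzel family.
\item A universal set is consistent with $\cc=\aleph_2$, as had been suggested in~\cite{KS}.
\end{itemize}
On the real line, Burke~\cite{Burke}, building on Shelah~\cite{Shelah}, had obtained a model in which there are everywhere non-meager sets of size $\aleph_1$, and any two of them are order-isomorphic via an entire function. The proper forcing iterations used in~\cite{Burke} and~\cite{SW} cannot make $\cc$ larger than $\aleph_2$. The problem list at the end of~\cite{SW} asks:

\begin{question}[Schilhan-Weinert~\cite{SW}]\label{q_Universal}
Is a universal set consistent with $\cc=\aleph_3$? With $\cc$ equal to an arbitrary successor cardinal?
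\end{question}

We prove that the answer is yes, in the following stronger form.

\begin{theorem}\label{thm_Universal}
Assume GCH, and let $\lambda$ be a cardinal of uncountable cofinality. There is a cofinality-preserving forcing extension in which $\cc=\lambda$ and, for every infinite cardinal $\mu<\cf(\lambda)$, there is a $\mu$-universal set of size $\mu$. In particular, if $\lambda$ is a successor cardinal then the extension has a universal set.
\end{theorem}

This is optimal for every $\lambda$, since ZFC proves that there is no $\cf(\cc)$-universal set (Lemma~\ref{lem_Optimal}). We also obtain the corresponding result for sets of reals and increasing analytic bijections of $\R$, the functions considered in~\cite{CCL}.

A Wetzel family on a domain restricts to one on any subdomain. In view of Theorem~\ref{thm_Erdos}, one might expect that the domain never matters.

\begin{question}[Schilhan-Weinert~\cite{SW}]\label{q_Domain}
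If some domain $\Omega\subseteq\C$ carries a Wetzel family, must $\C$ carry one?
\end{question}

We combine the construction behind Theorem~\ref{thm_Universal} with a preservation theorem to show that the answer is no. Let $\D$ denote the open unit disc.

\begin{theorem}\label{thm_Domain}
Assume GCH, and let $\kappa$ be a cardinal of uncountable cofinality. There is a cofinality-preserving forcing extension in which $\cc=\kappa^+$, there is a Wetzel family on $\D$, and there is no Wetzel family on $\C$.
\end{theorem}

In Section~\ref{sec_Comb} we force a combinatorial structure, which guides the proof of an interpolation theorem for uncountable sets in Section~\ref{sec_Interp}. Theorems~\ref{thm_Universal} and~\ref{thm_Domain} are derived in Sections~\ref{sec_Universal} and~\ref{sec_Domain}, and Section~\ref{sec_Concluding} lists some problems that remain.

\section{A combinatorial theorem}\label{sec_Comb}

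Our plan is to add a set of Cohen-generic numbers, and then to add functions that send given points into that set. The difficulty is that the points may themselves be defined from the target set and from earlier functions, so the demands on the functions can be circular. For instance, we must never ask a generic entire function to fix uncountably many points. Theorem~\ref{thm_Comb} below assigns targets in such a way that, outside a suitable countable set, any finitely many demands can be met one after another.

The forcing that produces the assignment adapts Baumgartner's thinning-out method~\cite{Baumgartner}, which was used in~\cite{SW} to add strongly almost disjoint functions. The notion of a removable element is modelled on Hall's open configurations~\cite{Hall}, and the use of free amalgamation over strong subsets is familiar from Hrushovski~\cite{Hrushovski}.

Throughout Sections~\ref{sec_Comb} and~\ref{sec_Interp}, the ground model $V$ satisfies GCH, $\lambda$ is a cardinal with $\cf(\lambda)\ge\aleph_2$, and $\kappa$ is the supremum of the cardinals below $\cf(\lambda)$. Let $\Lambda$ be the ordinal sum $\kappa+\lambda$, and let $L=\Lambda\setminus\kappa$. Ordinals below $\kappa$ are called \textbf{blocks}.

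A \textbf{grading} is a function $r$ whose domain is a subset of $L$ of size less than $\cf(\lambda)$, whose values are infinite cardinals below $\kappa$, and which satisfies $|r^{-1}(\nu)|\le\nu^+$ for all $\nu$. By GCH there are $\lambda$ gradings and $\lambda$ countable subsets of $\Lambda$. Subsets of $\Lambda$ of size less than $\cf(\lambda)$ are bounded, so we can fix in $V$ a sequence $\langle (D_\gamma,r_\gamma):\gamma\in L\rangle$ such that:
\begin{itemize}
\item $D_\gamma$ is a countable subset of $\gamma$, and every countable subset of $\Lambda$ equals $D_\gamma$ for $\lambda$ many $\gamma$;
\item $r_\gamma$ is a grading with $\dom r_\gamma\subseteq\gamma$, and every grading in $V$ equals some $r_\gamma$.
\end{itemize}
Put $D_b=\emptyset$ for each block $b$. By a \textbf{triple} we always mean a triple $(b,x,\gamma)$ with
\[
\gamma\in L,\qquad x\in\dom r_\gamma,\qquad r_\gamma(x)\le b<r_\gamma(x)^+.
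\]
Thus $b<\kappa\le x<\gamma$. In Section~\ref{sec_Interp} this triple will say that the $\gamma$-th function sends the $x$-th point into a countable set attached to $b$, and $D_x$ will list the coordinates on which the $x$-th point depends.

Let $H$ be a set of triples and $S\subseteq\Lambda$. Write $H\rest S$ for $H\cap S^3$. An element $v\in S$ is \textbf{removable from $S$} (with respect to $H$) if:
\begin{enumerate}
\item[(R1)] $v\notin D_w$ for all $w\in S$;
\item[(R2)] $v$ is not the middle entry of a member of $H\rest S$; and
\item[(R3)] $v$ is the first entry of at most one member of $H\rest S$.
\end{enumerate}
Removability is \emph{monotone}: it persists when $H$ and $S$ are shrunk, as long as $v$ remains in $S$. It also has \emph{finite character}: its failure is witnessed by a finite subset of $S$. For $Z\subseteq A\subseteq\Lambda$, write $Z\sqsubseteq_H A$ if every nonempty finite $F\subseteq A\setminus Z$ has an element that is removable from $Z\cup F$.

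\begin{theorem}\label{thm_Comb}
There is a $\sigma$-closed, cofinality-preserving poset $\BB$ such that the following hold in any $\BB$-generic extension $W$ of $V$.
\begin{enumerate}
\item\label{item_Cover} If $\aleph_1\le\mu\le\lambda$, every set of ordinals of size $\mu$ is contained in a set of size $\mu$ from $V$.
\item\label{item_H} There is a set $H$ of triples, containing exactly one triple $(\sigma(x,\gamma),x,\gamma)$ for each $\gamma\in L$ and $x\in\dom r_\gamma$, such that every countable subset of $\Lambda$ is contained in a countable $Z$ with $Z\sqsubseteq_H\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{The poset}

A \textbf{level} is an infinite cardinal $\nu\le\lambda$. A triple is \textbf{$\boldsymbol\nu$-small} if its first entry is less than $\nu$. Each $\gamma$ is the last entry of at most $\nu$ many $\nu$-small triples, by the definition of a grading. A \textbf{$\boldsymbol\nu$-structure} is a pair $(A,H)$ such that:
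\begin{itemize}
\item $A\subseteq\Lambda$, $|A|\le\nu$, every block below $\nu$ is in $A$, and $D_v\subseteq A$ for all $v\in A$;
\item $H\subseteq A^3$ is a set of triples, and it contains every $\nu$-small triple whose last entry is in $A$.
\end{itemize}
Say that $(A',H')$ \textbf{extends} $(A,H)$ if $A\subseteq A'$, $H'\rest A=H$, and $A\sqsubseteq_{H'}A'$.

This relation is transitive. Indeed, suppose $(A'',H'')$ extends $(A',H')$, which extends $(A,H)$, and let $F\subseteq A''\setminus A$ be finite and nonempty. If $F\subseteq A'$ we use $A\sqsubseteq_{H'}A'$. Otherwise some element of $F\setminus A'$ is removable from $A'\cup F$, and hence from $A\cup F$. Also, the union of a chain of at most $\nu$ many $\nu$-structures is a $\nu$-structure extending each of them, because a finite $F$ lies in a single member of the chain.

\begin{lemma}\label{lem_Amalgam}
Let $(A_0,H_0)$ and $(A_1,H_1)$ be $\nu$-structures and $R=A_0\cap A_1$. Suppose $H_0\rest R=H_1\rest R$, and $R\sqsubseteq_{H_i}A_i$ for $i=0,1$. Then $(A_0\cup A_1,H_0\cup H_1)$ is a $\nu$-structure extending both.
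\end{lemma}

\begin{proof}
The union is a $\nu$-structure, and $(H_0\cup H_1)\rest A_0=H_0$. Given a nonempty finite $F\subseteq A_1\setminus A_0$, take $v\in F$ removable from $R\cup F$ with respect to $H_1$. For $w\in A_0$ we have $D_w\subseteq A_0$, so $v\notin D_w$. Any member of $(H_0\cup H_1)\rest(A_0\cup F)$ in which $v$ occurs belongs to $H_1$, and so to $H_1\rest(R\cup F)$. Hence $v$ is removable from $A_0\cup F$ with respect to $H_0\cup H_1$. The other half is symmetric.
\end{proof}

A condition in $\BB$ is a sequence $p=\langle(A^p_\nu,H^p_\nu):\nu\text{ a level}\rangle$, where $(A^p_\nu,H^p_\nu)$ is a $\nu$-structure and
\[
\nu<\mu\ \Longrightarrow\ A^p_\nu\subseteq A^p_\mu\ \text{ and }\ H^p_\nu\subseteq H^p_\mu.
\]
For example, we may take $A^p_\nu=\min(\nu,\kappa)$ and $H^p_\nu=\emptyset$. Put $q\le p$ if $q$ extends $p$ at every level. Taking levelwise unions shows that $\BB$ is $\sigma$-closed, and $|\BB|\le2^\lambda=\lambda^+$.

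\subsection{The generic set of triples}

We prove clause~\eqref{item_H} by two density arguments.

First let $p\in\BB$ and let $S\subseteq\Lambda$ be countable. At each level $\nu$, let $(A^q_\nu,H^q_\nu)$ be the least $\nu$-structure, under inclusion, with $A^p_\nu\cup S\subseteq A^q_\nu$ and $H^p_\nu\subseteq H^q_\nu$. These increase with $\nu$, so $q\in\BB$. Every triple in $H^q_\nu\setminus H^p_\nu$ is $\nu$-small and has its last entry outside $A^p_\nu$. Hence $H^q_\nu\rest A^p_\nu=H^p_\nu$. If $F\subseteq A^q_\nu\setminus A^p_\nu$ is finite and nonempty, then $\max F$ satisfies (R1) for $A^p_\nu\cup F$, and it can occur in a member of $H^q_\nu\rest(A^p_\nu\cup F)$ only as the last entry. So it is removable. Thus $q\le p$ and $S\subseteq A^q_\omega$.

Next suppose $x\in\dom r_\gamma$ and $x,\gamma\in A^p_\omega$. Let $\nu=r_\gamma(x)$, and choose $b\in[\nu,\nu^+)\setminus A^p_\nu$. At each level $\mu>\nu$ the triple $(b,x,\gamma)$ is $\mu$-small, so it is already in $H^p_\mu$. At each level $\mu\le\nu$, add $b$ to $A^p_\mu$ and $(b,x,\gamma)$ to $H^p_\mu$. There $b$ occurs in just one triple, and is removable from $A^p_\mu\cup\{b\}$. This gives $q\le p$ with $(b,x,\gamma)\in H^q_\omega$.

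Now let $H^*$ be the union of the sets $H^p_\omega$ for $p$ in the generic filter. For each such $p$ we have $H^*\rest A^p_\omega=H^p_\omega$. Every finite subset of $\Lambda$ lies in $A^q_\omega$ for some $q\le p$ in the filter, so $A^p_\omega\sqsubseteq_{H^*}\Lambda$. By $\sigma$-closure and the first density argument, every countable subset of $\Lambda$ in $W$ is contained in such an $A^p_\omega$. By the second, we can choose $H\subseteq H^*$ with exactly one triple for each $\gamma\in L$ and $x\in\dom r_\gamma$. Monotonicity gives clause~\eqref{item_H}.

\subsection{Preservation of cofinalities}

Write $q\le_\nu p$ if $q\le p$ and $q$ agrees with $p$ at all levels $\le\nu$.

\begin{lemma}\label{lem_Predense}
Let $\nu<\lambda$ be a level, $p\in\BB$, and $\mathcal E\subseteq\BB$ dense. There is $q\le_\nu p$ such that some subset of $\mathcal E$ of size at most $\nu^+$ is predense below $q$.
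\end{lemma}

\begin{proof}
Suppose not. We construct a $\le_\nu$-decreasing sequence $\langle q_i:i<\nu^{++}\rangle$, starting with $q_0=p$, and conditions $s_i\le q_i$. Given $q_i$, our assumption provides $s_i\in\mathcal E$ below $q_i$ that is incompatible with every earlier $s_j$. Let $q_{i+1}$ agree with $p$ at levels $\le\nu$ and with $s_i$ at levels $>\nu$. At limit steps take levelwise unions, which is possible because only levels $\ge\nu^+$ change.

The sets $N_i=A^{q_i}_{\nu^+}$ form a continuous increasing chain of sets of size at most $\nu^+$, and $A^{s_i}_\nu\subseteq N_{i+1}$. Define the \emph{trace} of $s_i$ to be
\[
\big\langle (A^{s_i}_\mu\cap N_i,\ H^{s_i}_\mu\rest N_i):\mu\le\nu\big\rangle.
\]
If $\cf(i)=\nu^+$, then $A^{s_i}_\nu\cap N_i\subseteq N_j$ for some $j<i$. By Fodor's Lemma one $j$ works for $\nu^{++}$ many $i$. For these $i$ there are at most $(\nu^+)^\nu=\nu^+$ possible traces. So there are $i<k$ such that $s_i$ and $s_k$ have the same trace.

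Fix a level $\mu\le\nu$, and let $R=A^{s_i}_\mu\cap N_i=A^{s_k}_\mu\cap N_k$. Since $A^{s_i}_\mu\subseteq N_k$, we have $R=A^{s_i}_\mu\cap A^{s_k}_\mu$, and the two sets of triples agree on $R$. Since $s_i\le q_i$, we have $N_i\sqsubseteq A^{s_i}_{\nu^+}$ with respect to $H^{s_i}_{\nu^+}$. By monotonicity, $R\sqsubseteq A^{s_i}_\mu$ with respect to $H^{s_i}_\mu$. The same holds for $k$, so Lemma~\ref{lem_Amalgam} applies at level $\mu$.

Let $t$ be the union of $s_i$ and $s_k$ at levels $\le\nu$, and let it agree with $s_k$ at levels $>\nu$. At the latter levels $s_k$ extends $q_{i+1}$, which agrees there with $s_i$. So $t$ is a condition below both $s_i$ and $s_k$, a contradiction.
\end{proof}

Let $\mu\le\lambda$ be an uncountable cardinal of $V$, and suppose $p_0$ forces that $\dot g$ maps $\mu$ into the ordinals. For $\xi<\mu$ put $\nu_\xi=\max(|\xi|,\aleph_0)$. Using Lemma~\ref{lem_Predense}, choose $p_{\xi+1}\le_{\nu_\xi}p_\xi$ forcing $\dot g(\xi)$ into a set from $V$ of size at most $\nu_\xi^+\le\mu$. At limits take levelwise unions. These are conditions, because level $\nu$ changes only at steps $\xi<\nu$. Then $p_\mu$ forces the range of $\dot g$ into a set from $V$ of size $\mu$.

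Suppose a regular cardinal $\rho$ of $V$ had cofinality $\mu<\rho$ in $W$. Then $\mu>\omega$ by $\sigma$-closure, and $\mu>\lambda$ by the previous paragraph. So $\rho>\lambda^+\ge|\BB|$, which is impossible. Thus cofinalities are preserved, and the previous paragraph gives clause~\eqref{item_Cover}. Theorem~\ref{thm_Comb} is proved.

\section{An interpolation theorem for uncountable sets}\label{sec_Interp}

Let $(\X,\Omega,\K)$ be one of the following:
\begin{enumerate}
\item[(a)] $\X$ is the set of non-constant entire functions, and $\Omega=\K=\C$;
\item[(b)] $\X$ is the set of non-constant holomorphic functions on $\Omega=\D$, and $\K=\C$;
\item[(c)] $\X$ is the set of entire functions whose restriction to $\R$ is a bijection of $\R$ with strictly positive derivative, and $\Omega=\K=\R$.
\end{enumerate}
Fix $W$, $H$ and $\sigma$ as in Theorem~\ref{thm_Comb}.

\begin{theorem}\label{thm_Interp}
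In each of these cases there is a ccc poset $\PP\in W$ that forces $\cc=\lambda$ together with the following. For every uncountable cardinal $\mu<\cf(\lambda)$ there is $Y_\mu\subseteq\K$ of size $\mu$ such that every $X\subseteq\Omega$ with $|X|\le\mu$ is mapped into $Y_\mu$ by some $f\in\X$.
\end{theorem}

The poset will be a finite support iteration whose steps imitate Erd\H{o}s' construction. The use of Cohen-generic values in such a forcing goes back to~\cite{KS} and~\cite{SW}, and Lemma~\ref{lem_OnePoint} is a version of an argument from~\cite{SW}. In~\cite{SW} the values are added after the points that they serve. Here all the values must be added first, and the main task (Lemma~\ref{lem_Complete}) is to show that they are nevertheless generic over the relevant intermediate models.

With the topology of locally uniform convergence, $\X$ is a $G_\delta$ subset of a space of holomorphic functions, and hence Polish. The analytic fact we need is:
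\begin{equation}\label{eq_Open}
\text{for distinct } z_1,\dots,z_k\in\Omega,\text{ the map } f\mapsto(f(z_1),\dots,f(z_k))\in\K^k\text{ is open on }\X.\tag{$*$}
\end{equation}
In cases (a) and (b), add a small Lagrange polynomial to $f$. In case (c), choose real polynomials $P_j$ such that $h_j(z)=P_j(z)e^{-z^2}$ satisfies $h_j(f(z_i))=\delta_{ij}$. Then $(\mathrm{id}+\sum_jt_jh_j)\circ f$ is in $\X$ for all small real $t_j$, and sends $z_i$ to $f(z_i)+t_i$.

The \textbf{basic} subsets of $\X$ are the nonempty traces on $\X$ of the balls
\[
\Big\{f:\max_{|z|\le\rho}|f(z)-P(z)|<\varepsilon\Big\},
\]
where $\rho,\varepsilon$ are positive rationals and $P$ is a polynomial with Gaussian rational coefficients. In case (b) we take $\rho<1$ and use only balls that contain no constant function, so that basic sets are convex. The basic subsets of $\K$ are the rational open discs or intervals. Basic sets and holomorphic functions are identified with their codes when we pass between models.

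\subsection{Adding one function}\label{sec_One}

Suppose we are given distinct points $z_x\in\Omega$ for $x$ in some set $I$, and for each $x\in I$ a sequence $\langle y^x_n:n<\omega\rangle$ that is dense in $\K$. For a basic $U\subseteq\X$ and a finite partial function $u$ from $I$ to $\omega$, put
\[
[U,u]=\big\{f\in U: f(z_x)=y^x_{u(x)}\text{ for all }x\in\dom u\big\}.
\]
Let $\QQ(I)$ consist of the pairs $a=(U,u)$ for which $[a]=[U,u]$ is nonempty, with $(U',u')\le(U,u)$ if $U'\subseteq U$ and $u'\supseteq u$. This definition is absolute. If $(U'',u'')$ extends both $(U,u)$ and $(U',u')$, then so does $(U'',u\cup u')$. Hence, for $J\subseteq I$, compatibility in $\QQ(J)$ is the same as in $\QQ(I)$.

Fix a complete metric on $\X$. Any condition $(U,u)$ can be strengthened by replacing $U$ with a basic set of arbitrarily small diameter whose closure lies in $U$. If this is done infinitely often along a decreasing sequence $\langle a_n\rangle$, with diameters tending to $0$, then $\bigcap_n[a_n]$ is a singleton. Likewise, a generic filter determines an $f\in\X$ that lies in $[a]$ for all of its members $a$. If $a=(U,u)$ and $x\notin\dom u$, then by~\eqref{eq_Open} the set
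\[
O_x(a)=\{f(z_x):f\in[a]\}
\]
is nonempty and open, so it contains some $y^x_n$. Therefore the generic function satisfies $f(z_x)\in\{y^x_n:n<\omega\}$ for every $x\in I$.

\begin{lemma}\label{lem_OnePoint}
Let $J\subseteq I$ and $x\in I\setminus J$. Let $M$ be an inner model of ZFC containing $z_x$ and the data that define $\QQ(J)$, and suppose each $y^x_n$ is Cohen-generic over $M$. Then every predense subset $\mathcal A\in M$ of $\QQ(J)$ is predense in $\QQ(J\cup\{x\})$.
\end{lemma}

\begin{proof}
It is enough to consider a condition $a^*=(U,u\cup\{(x,n)\})$ with $\dom u\subseteq J$. Let $O$ be the union of the sets $O_x(a)$, over all $a\in\QQ(J)$ that extend both $(U,u)$ and some member of $\mathcal A$. For basic $B\subseteq\K$ the statement $B\subseteq O_x(a)$ is $\mathbf{\Pi}^1_2$ with parameters in $M$. So by Shoenfield absoluteness the open set $O$ is coded in $M$.

We claim that $y^x_n\in\overline O$. Let $B$ be an open neighborhood of $y^x_n$, and pick $f\in[a^*]$. Choose a basic $U'\subseteq U$ containing $f$, all of whose members send $z_x$ into $B$. Then $(U',u)\in\QQ(J)$, so it has an extension $a\in\QQ(J)$ below a member of $\mathcal A$. Now $\emptyset\ne O_x(a)\subseteq B\cap O$, proving the claim.

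The boundary of $O$ is closed, nowhere dense, and coded in $M$, so in fact $y^x_n\in O$. If $a$ witnesses this, then adding $(x,n)$ to $a$ gives a condition below both $a^*$ and a member of $\mathcal A$.
\end{proof}

\subsection{The iteration}\label{sec_Iteration}

Work in $W$. A \textbf{formal condition} is a finite function $p$ with $\dom p\subseteq(\kappa\times\omega)\cup L$ such that:
\begin{itemize}
\item each $p(b,n)$ is a basic subset of $\K$;
\item each $p(\gamma)$ is a pair $(U,u)$, with $U\subseteq\X$ basic and $u$ a finite partial function from $\dom r_\gamma$ to $\omega$.
\end{itemize}
The \textbf{support} of $p$ consists of these $b$ and $\gamma$, together with $x$ and $\sigma(x,\gamma)$ whenever $p(\gamma)=(U,u)$ and $x\in\dom u$. Put $q\le p$ if $\dom q\supseteq\dom p$ and, on $\dom p$, the basic sets shrink and the finite functions grow. Let $p\rest\alpha$ be the restriction of $p$ to $(\kappa\times\omega)\cup\alpha$.

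A \textbf{request} is a pair $(p,\dot z)$, where $p$ is a formal condition and $\dot z$ is a countable set of pairs $(\check B,q)$ with $B\subseteq\K$ basic and $q$ a formal condition. We regard $\dot z$ as a potential name for a point, identifying a point with the set of its basic neighborhoods. There are $\lambda^{\aleph_0}=\lambda$ requests. So we can assign the requests injectively to ordinals $x\in L$, in such a way that all conditions occurring in the request $(p_x,\dot z_x)$ assigned to $x$ have support contained in $D_x$.

We define posets $\PP_\alpha$ for $\kappa\le\alpha\le\Lambda$, and a set of \emph{active} ordinals, by simultaneous recursion. The generic filter on $\PP_\alpha$ is denoted by $G_\alpha$.
\begin{enumerate}
\item $\PP_\alpha$ consists of the formal conditions $p=p\rest\alpha$ such that, for each $\gamma\in L\cap\dom p$, the restriction $p\rest\gamma$ belongs to $\PP_\gamma$ and forces $p(\gamma)\in\dot\QQ_\gamma$. In particular, $\PP_\kappa$ adds mutually Cohen-generic points $y_{b,n}\in\K$ for $b<\kappa$ and $n<\omega$.
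\item In $W[G_\alpha]$, let $I_\alpha$ be the set of active $x<\alpha$ with $p_x\in G_\alpha$. For $x\in I_\alpha$ let $z_x$ be the value of $\dot z_x$.
\item An ordinal $x\in L$ is active if a request is assigned to it, all conditions in that request belong to $\PP_x$, and $p_x$ forces in $\PP_x$ that $\dot z_x$ is a point of $\Omega\setminus\{z_{x'}:x'\in I_x\}$.
\item $\dot\QQ_\gamma$ is a $\PP_\gamma$-name for $\QQ(I_\gamma\cap\dom r_\gamma)$, formed from the points $z_x$ and the dense sequences $y^x_n=y_{\sigma(x,\gamma),n}$.
\end{enumerate}
The points $z_x$ are distinct by (3), so (4) makes sense. Each $\PP_{\gamma+1}$ is dense in $\PP_\gamma*\dot\QQ_\gamma$, and direct limits are taken at limit ordinals. Put $\PP=\PP_\Lambda$.

We first show that Theorem~\ref{thm_Interp} follows once $\PP$ is known to be ccc. Since $|\PP|=\lambda=\lambda^{\aleph_0}$, and Cohen reals are added at all limit stages of countable cofinality, $\PP$ forces $\cc=\lambda$.

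Every point of $\Omega$ in $W[G_\Lambda]$ equals $z_x$ for some $x\in I_\Lambda$. To see this, let $p$ force $\dot z\in\Omega$. By the ccc we may assume that $(p,\dot z)$ is a request, assigned to $x$ say. All its conditions lie in $\PP_x$, since $D_x\subseteq x$. If $x$ is active, then $p$ forces $x\in I_\Lambda$. If not, then some extension of $p$ forces $\dot z=z_{x'}$ for some $x'\in I_x$.

Let $\mu<\cf(\lambda)$ be uncountable, so that $\mu\le\kappa$, and put
\[
Y_\mu=\{y_{b,n}:b<\mu,\ n<\omega\}.
\]
Suppose $X\subseteq\Omega$ has size at most $\mu$. By the ccc and Theorem~\ref{thm_Comb}\eqref{item_Cover}, there is an injective sequence $\langle x_\xi:\xi<\mu\rangle\in V$ of members of $L$ that lists every $x\in I_\Lambda$ with $z_x\in X$. The map $x_\xi\mapsto\max(|\xi|,\aleph_0)$ is a grading in $V$, so it is $r_\gamma$ for some $\gamma$. Then $\sigma(x_\xi,\gamma)<r_\gamma(x_\xi)^+\le\mu$ for all $\xi$. Hence the function added by $\QQ_\gamma$ maps $X$ into $Y_\mu$.

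\subsection{The chain condition}

Call a set $Z\in W$ \textbf{strong} if $Z\sqsubseteq_H\Lambda$. By finite character, the union of an increasing sequence of strong sets is strong. Applying the definition to singletons $F$, we see that a strong $Z$ has two closure properties:
\begin{equation}\label{eq_Closure}
v\in Z\ \Longrightarrow\ D_v\subseteq Z;\qquad\qquad \gamma,\ \sigma(x,\gamma)\in Z\ \Longrightarrow\ x\in Z.
\end{equation}

\begin{lemma}\label{lem_Order}
Let $Z$ be strong. There is a linear order $\prec$ of $\Lambda\setminus Z$ such that, with $Z_v=Z\cup\{w:w\prec v\}$:
\begin{enumerate}
\item $Z_v$ and $Z_v\cup\{v\}$ are strong for every $v\notin Z$;
\item\label{item_Unique} if $\gamma\in Z$ and $b=\sigma(x,\gamma)\notin Z$, then $x\in Z_b$, and $(x,\gamma)$ is the only pair $(x',\gamma')$ with $\gamma'\in Z_b$ and $\sigma(x',\gamma')=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
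For finite $F\subseteq\Lambda\setminus Z$, deleting removable elements one at a time gives a linear order $\prec_F$ of $F$ in which each $v$ is removable from $Z\cup\{w\in F:w\preceq_Fv\}$. Let $\prec$ be the limit of these orders along an ultrafilter containing all the sets $\{F:v\in F\}$. By finite character, each $v$ is removable from $Z_v\cup\{v\}$.

If $Z'$ is the union of $Z$ with an initial segment of $\prec$, and $F$ is finite, nonempty and disjoint from $Z'$, then the $\prec$-largest element of $F$ is removable from $Z'\cup F$. This proves (1). For (2), suppose $\gamma'\in Z_b$ and $\sigma(x',\gamma')=b$. Applying~\eqref{eq_Closure} to $Z_b\cup\{b\}$ gives $x'\in Z_b$. In particular $x\in Z_b$, and (R3) for $b$ gives $(x',\gamma')=(x,\gamma)$.
\end{proof}

Let $\PP^Z_\alpha$ be the set of conditions in $\PP_\alpha$ with support contained in $Z$, and let $G^Z_\alpha=G_\alpha\cap\PP^Z_\alpha$. Recall that a suborder is \emph{complete} if it has the same incompatibility relation as the larger poset, and its predense subsets remain predense there.

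\begin{lemma}\label{lem_Complete}
If $\kappa\le\alpha\le\Lambda$ and $Z$ is strong, then $\PP^Z_\alpha$ is a complete suborder of $\PP_\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $Z$ at once. The case $\alpha=\kappa$ is clear. Let $\alpha>\kappa$ be a limit. Incompatibility is preserved, because any two conditions lie in an earlier stage. If $\mathcal A$ is predense in $\PP^Z_\alpha$ and $p\in\PP_\beta$ with $\beta<\alpha$, then $\{q\rest\beta:q\in\mathcal A\}$ is predense in $\PP^Z_\beta$, and hence in $\PP_\beta$. So $p$ is compatible with $q\rest\beta$ for some $q\in\mathcal A$, and therefore with $q$.

Now assume the lemma for $\alpha$. If $\alpha\notin Z$ then $\PP^Z_{\alpha+1}=\PP^Z_\alpha$, and we are done. For the other case we need two observations, about an arbitrary strong set $S$.

\smallskip
\noindent\textbf{Observation A.} \emph{Let $\gamma\in S\cap L$ with $\gamma\le\alpha$, and put
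\[
J^S_\gamma=\{x\in I_\gamma\cap\dom r_\gamma:\sigma(x,\gamma)\in S\}.
\]
Then the suborder $\QQ(J^S_\gamma)$ of $\QQ_\gamma$, and the data defining it, have $\PP^S_\gamma$-names.}

Indeed, if $\sigma(x,\gamma)\in S$, then $x\in S$ and $D_x\subseteq S$ by~\eqref{eq_Closure}. So for active such $x$, the filter $G^S_\gamma$ determines whether $p_x\in G_\gamma$, the value of $\dot z_x$, and the points $y_{\sigma(x,\gamma),n}$.

\smallskip
\noindent\textbf{Observation B.} \emph{Suppose $b\notin S$ is a block, $S\cup\{b\}$ is strong, and $b$ is not of the form $\sigma(x,\gamma)$ with $\gamma\in S\cap\alpha$. Then each $y_{b,n}$ is Cohen-generic over $W[G^S_\alpha]$.}

We check that $(p,s)\mapsto p\cup s$ is an isomorphism of $\PP^S_\alpha\times\PP^{\{b\}}_\kappa$ onto $\PP^{S\cup\{b\}}_\alpha$; only surjectivity needs proof. Write a member of the latter poset as $p\cup s$, where $s$ is its part on $\{b\}\times\omega$. By the assumption on $b$, the formal condition $p$ has support in $S$. Suppose inductively that $p\rest\gamma\in\PP_\gamma$, where $\gamma\in L\cap\dom p$. By Observation A, the truth of $p(\gamma)\in\dot\QQ_\gamma$ depends only on $G^S_\gamma$. If $p\rest\gamma$ did not force it, then by the induction hypothesis of the lemma some $p'\le p\rest\gamma$ in $\PP^S_\gamma$ would force its negation. But $p'\cup s$ extends $(p\cup s)\rest\gamma$, which forces it. Hence $p\in\PP^S_\alpha$. As $\PP^{S\cup\{b\}}_\alpha$ is complete in $\PP_\alpha$, the observation follows from the product lemma.

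\smallskip
Suppose now that $\alpha\in Z$, and let $J=J^Z_\alpha$. By Observation A, $\PP^Z_{\alpha+1}$ is dense in $\PP^Z_\alpha*\dot\QQ(J)$. By the usual criterion for complete suborders of two-step iterations (see \cite[Lemma 13]{BF} or \cite[Section 2]{SW}), it suffices to show in $W[G_\alpha]$ that every predense subset $\mathcal A\in W[G^Z_\alpha]$ of $\QQ(J)$ is predense in $\QQ_\alpha$.

Let $(U,u)\in\QQ_\alpha$, list $\dom u\setminus J$ as $x_1,\dots,x_k$, and put $b_i=\sigma(x_i,\alpha)\notin Z$. Take $\prec$ from Lemma~\ref{lem_Order}. By clause~\eqref{item_Unique} of that lemma the $b_i$ are distinct, so we may assume $b_1\prec\dots\prec b_k$. Let
\[
M_i=W\big[G_\alpha^{Z_{b_i}}\big].
\]
The strong set $Z_{b_i}$ contains $Z$, the ordinals $x_1,\dots,x_i$, and the blocks $b_1,\dots,b_{i-1}$. So $M_i$ contains $\mathcal A$, the point $z_{x_i}$, and the data defining $\QQ(J\cup\{x_1,\dots,x_{i-1}\})$. By clause~\eqref{item_Unique} again, Observation B applies to $Z_{b_i}$ and $b_i$. Hence each $y_{b_i,n}$ is Cohen-generic over $M_i$.

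Applying Lemma~\ref{lem_OnePoint} for $i=1,\dots,k$ in turn, we conclude that $\mathcal A$ is predense in $\QQ(J\cup\{x_1,\dots,x_k\})$. So $(U,u)$ is compatible with a member of $\mathcal A$.
\end{proof}

Finally, let $\mathcal A\in W$ be a maximal antichain of $\PP$. If $Z$ is countable then so is $\PP^Z_\Lambda$. So by Theorem~\ref{thm_Comb}\eqref{item_H} there are countable strong sets $Z^0\subseteq Z^1\subseteq\cdots$ such that each member of $\PP^{Z^n}_\Lambda$ is compatible with a member of $\mathcal A\cap\PP^{Z^{n+1}}_\Lambda$. Their union $Z$ is strong. By Lemma~\ref{lem_Complete}, the countable set $\mathcal A\cap\PP^Z_\Lambda$ is predense in $\PP^Z_\Lambda$, and hence in $\PP$. So it is all of $\mathcal A$. Thus $\PP$ is ccc, and Theorem~\ref{thm_Interp} is proved.

\section{Proof of Theorem \ref{thm_Universal}}\label{sec_Universal}

By Erd\H{o}s' interpolation lemma, any countable dense subset of $\C$ is $\aleph_0$-universal. So if $\cf(\lambda)=\aleph_1$, it is enough to add $\lambda$ Cohen reals. If $\cf(\lambda)\ge\aleph_2$, force with $\BB*\dot\PP$, where $\PP$ comes from case (a) of Theorem~\ref{thm_Interp}. Cofinalities are preserved, $\cc=\lambda$, and $Y_\mu$ is $\mu$-universal for each uncountable $\mu<\cf(\lambda)$. When $\lambda=\mu^+$, a $\mu$-universal set is universal. This proves the theorem.

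The range of $\mu$ cannot be enlarged:

\begin{lemma}\label{lem_Optimal}
There is no $\cf(\cc)$-universal set.
\end{lemma}

\begin{proof}
Let $|Y|<\cc$. Write the set of non-constant entire functions as $\bigcup_{i<\cf(\cc)}\mathcal F_i$ with $|\mathcal F_i|<\cc$. Such functions have countable fibers, so there is a point $z_i\notin\bigcup_{f\in\mathcal F_i}f^{-1}[Y]$. No non-constant entire function maps $\{z_i:i<\cf(\cc)\}$ into $Y$.
\end{proof}

\section{Proof of Theorem \ref{thm_Domain}}\label{sec_Domain}

We say that an entire function belongs to a model if its sequence of Taylor coefficients at $0$ does. By $\mathbf\Sigma^1_1$-absoluteness and the Identity Theorem:
\begin{equation}\label{eq_Old}
\begin{gathered}
\text{an entire function $g$ belongs to every inner model of ZFC}\\
\text{that has an infinite subset of the graph of $g\rest\D$ as an element.}
\end{gathered}
\end{equation}
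The posets of Section~\ref{sec_One} add new holomorphic functions that take old values at uncountably many old points. The next lemma says that doing this on the disc never does it on the plane.

\begin{lemma}\label{lem_NoEntire}
Let $\QQ=\QQ(I)$ be a poset as in Section~\ref{sec_One}, in case \textup{(b)}, and suppose $\QQ$ is ccc. Let $\langle w_i:i<\omega_1\rangle$ be distinct points of $\D$. In any extension by $\QQ$, if $g$ is entire and each $g(w_i)$ belongs to the ground model, then $g$ belongs to the ground model.
\end{lemma}

We postpone the proof and first deduce Theorem~\ref{thm_Domain}. Let $\lambda=\kappa^+$, so that $\kappa$ has its earlier meaning and $\Lambda=\kappa^+$. We use the model $W[G_\Lambda]$ from case (b) of Theorem~\ref{thm_Interp}.

Enumerate $\D$ as $\langle\zeta_\xi:\xi<\kappa^+\rangle$, and for each $\delta<\kappa^+$ choose $f_\delta\in\X$ mapping $\{\zeta_\xi:\xi<\delta\}$ into $Y_\kappa$. A member of $\X$ maps at most $\kappa$ points into $Y_\kappa$, so there are $\kappa^+$ distinct $f_\delta$. Their values at $\zeta_\xi$ lie in $Y_\kappa\cup\{f_\delta(\zeta_\xi):\delta\le\xi\}$. Thus, just as in Erd\H{o}s' argument, they form a Wetzel family on $\D$.

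Now let $\mathcal F$ be a family of entire functions taking at most $\kappa$ values at each point. Fix a sequence $\langle w_i:i<\omega_1\rangle\in W$ of distinct points of $\D$. By the ccc there is $\alpha\in L$ such that $g(w_i)\in W[G_\alpha]$ for all $g\in\mathcal F$ and $i<\omega_1$. Given $g\in\mathcal F$, let $\beta\ge\alpha$ be least with $g\in W[G_\beta]$. We claim that $\beta=\alpha$.

Suppose $\beta>\alpha$. Each $\QQ_\gamma$ is ccc in $W[G_\gamma]$, so by Lemma~\ref{lem_NoEntire} the ordinal $\beta$ is not a successor. Let $\dot g$ be a $\PP_\beta$-name for $g$. For each $i$ there are $p_i\in G_\beta$ and a $\PP_\alpha$-name $\dot v_i$ with $p_i\Vdash\dot g(w_i)=\dot v_i$. Whatever the cofinality of $\beta$, there is $\beta'\in[\alpha,\beta)$ such that $p_i\in\PP_{\beta'}$ for infinitely many $i$. In $W[G_{\beta'}]$, form the set of all pairs $(w_i,\dot v^{G_\alpha})$, where $\dot v$ is a $\PP_\alpha$-name and some member of $G_{\beta'}$ forces $\dot g(w_i)=\dot v$ in $\PP_\beta$. This is an infinite subset of the graph of $g\rest\D$. So $g\in W[G_{\beta'}]$ by~\eqref{eq_Old}, contradicting the choice of $\beta$.

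Hence $\mathcal F\subseteq W[G_\alpha]$. Since $\PP_\alpha$ is ccc of size $\kappa$, and $\kappa^{\aleph_0}=\kappa$ in $W$, this model has only $\kappa$ reals. So $|\mathcal F|\le\kappa$, and $\mathcal F$ is not a Wetzel family.

It remains to prove Lemma~\ref{lem_NoEntire}. We need a standard estimate.

\begin{lemma}\label{lem_Poly}
Let $\Delta_0,\Delta_1$ be disjoint compact subsets of $\D$. There is $C>1$ such that, for all nonempty finite $F_0\subseteq\Delta_0$ and $F_1\subseteq\Delta_1$, some polynomial $\psi$ is $0$ on $F_0$, is $1$ on $F_1$, and satisfies $|\psi|\le C^{|F_0|+|F_1|}$ on $\D$.
\end{lemma}

\begin{proof}
Fix a cycle $\Gamma$ in $\D\setminus(\Delta_0\cup\Delta_1)$ with winding number $0$ on $\Delta_0$ and $1$ on $\Delta_1$, and let $d$ be its distance from $\Delta_0\cup\Delta_1$. Let $N=|F_0|+|F_1|$ and $P(z)=\prod_{t\in F_0\cup F_1}(z-t)$. Hermite's formula
\[
\psi(z)=\frac1{2\pi i}\int_\Gamma\frac{P(\zeta)-P(z)}{P(\zeta)(\zeta-z)}\,d\zeta
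\]
defines a polynomial with the required values. For $|z|=2$ the integrand has modulus at most $1+(3/d)^N$. Now apply the maximum principle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_NoEntire}]
The idea is that $g$ depends on the generic function in a H\"older manner with exponent greater than $1$, and therefore does not depend on it at all.

Suppose some condition forces that $\dot g$ is a counterexample. Below it choose conditions $a_i$, and choose numbers $v_i$, with $a_i\Vdash\dot g(w_i)=v_i$. After passing to an uncountable set of indices, we may assume that
\[
a_i=(U,u_*\cup u_i),
\]
where the domains of $u_*$ and of the $u_i$ are pairwise disjoint, and all $u_i$ have the same size $k$. By~\eqref{eq_Old}, $k\ge1$. The sets $T_i=\{z_x:x\in\dom u_i\}$ are pairwise disjoint.

By the ccc, some condition forces that uncountably many $a_i$ belong to the generic filter. In such an extension, regard the corresponding $T_i$ as points of $\D^k$. All but countably many are condensation points of this set. Surrounding two of them by small closed rational discs, we get disjoint compact sets $\Delta_0,\Delta_1\subseteq\D$, each of which contains $T_i$ for infinitely many $i$ with $a_i$ in the filter. Fix $\Delta_0$, $\Delta_1$ and a condition forcing this of them. Take $C$ from Lemma~\ref{lem_Poly}, and put
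\[
K=C^{2k},\qquad R=4K+1.
\]
Since $\dot g$ is entire, we can strengthen our condition to some $a=(U_a,u_a)$ that extends one of the $a_i$ and forces $|\dot g(z)|\le M$ for $|z|\le R$, where $M$ is a fixed integer. For $\ell=0,1$ let
\[
E_\ell=\{i: T_i\subseteq\Delta_\ell\text{ and }\dom u_i\cap\dom u_a=\emptyset\}.
\]
Then $a$ forces, for each $\ell$, that $a_i$ is in the generic filter for infinitely many $i\in E_\ell$.

The rest of the argument takes place in the ground model. For $f\in[a]$ let
\[
E(f)=\{i\in E_0\cup E_1:f\in[a_i]\},
\]
and call $f$ \textbf{rich} if $E(f)\cap E_0$ and $E(f)\cap E_1$ are both infinite.

\smallskip
\noindent\textbf{Claim 1.} \emph{If $f\in[a]$ and $s\subseteq E(f)$ is finite, then every neighborhood of $f$ contains a rich $f^*\in[a]$ with $s\subseteq E(f^*)$.}

Let $U'\subseteq U_a$ be a small basic neighborhood of $f$. Then $(U',u_a\cup\bigcup_{i\in s}u_i)$ is a condition below $a$. Every condition below $a$ is compatible with $a_i$ for infinitely many $i$ in each $E_\ell$. So we can continue with a decreasing sequence of conditions that goes below $a_i$ for infinitely many $i$ in each $E_\ell$, while shrinking the basic sets as in Section~\ref{sec_One}. The function determined by this sequence is as required.

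\smallskip
\noindent\textbf{Claim 2.} \emph{For each rich $f$ there is a holomorphic $g_f$ on $\{|z|<R\}$, bounded by $M$, with $g_f(w_i)=v_i$ for all $i\in E(f)$.}

For finite $s\subseteq E(f)$, the condition $(U_a,u_a\cup\bigcup_{i\in s}u_i)$ forces that $\dot g$ has these properties for $i\in s$. By $\mathbf\Sigma^1_1$-absoluteness, some function in the ground model has them too. The holomorphic functions on $\{|z|<R\}$ bounded by $M$ form a compact set by Montel's Theorem, so the claim follows. The function $g_f$ is unique, by the Identity Theorem.

\smallskip
Suppose $f$ and $h$ are rich and $|E(f)\cap E(h)|\ge n$. Then $g_f-g_h$ has $n$ distinct zeros in $\D$. Dividing by the corresponding linear factors and using the maximum principle gives
\begin{equation}\label{eq_Close}
\sup_{\D}|g_f-g_h|\le2M\Big(\frac2{R-1}\Big)^n=2M(2K)^{-n}.
\end{equation}

\noindent\textbf{Claim 3.} \emph{The function $g_f$ is the same for all rich $f$.}

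Let $f$ and $\tilde f$ be rich. The set $U_a$ is an open ball for a norm $\|h\|=\max_{|z|\le\rho}|h(z)|$ with $\rho<1$. So the segment from $f$ to $\tilde f$ lies in $[a]$, and there is $\eta>0$ such that every holomorphic function on $\D$ within distance $2\eta$ of the segment is in $U_a$. Fix $n\ge1$. Subdividing the segment and using Claim 1, we find rich functions $f=f_0,f_1,\dots,f_m=\tilde f$, all within $\eta$ of the segment, such that
\[
\|f_{j+1}-f_j\|\le\eta K^{-n}\qquad\text{and}\qquad m\le AK^n,
\]
where $A$ does not depend on $n$.

Fix $j<m$, and choose $n$-element sets $s_0\subseteq E(f_j)\cap E_0$ and $s_1\subseteq E(f_{j+1})\cap E_1$. By Lemma~\ref{lem_Poly} there is a polynomial $\psi$ that is $0$ on $\bigcup_{i\in s_0}T_i$, is $1$ on $\bigcup_{i\in s_1}T_i$, and is bounded by $C^{2kn}=K^n$ on $\D$. Put
\[
h=f_j+\psi\cdot(f_{j+1}-f_j).
\]
Then $\|h-f_j\|\le\eta$, and $h$ agrees with $f_j$ wherever $f_{j+1}$ does. So $h\in[a]$. Moreover $s_0\cup s_1\subseteq E(h)$, so by Claim 1 there is a rich $h^*$ with $s_0\cup s_1\subseteq E(h^*)$. Applying~\eqref{eq_Close} to the pairs $(f_j,h^*)$ and $(h^*,f_{j+1})$, and summing over $j$, we obtain
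\[
\sup_\D|g_f-g_{\tilde f}|\le AK^n\cdot4M(2K)^{-n}=4AM\,2^{-n}.
\]
Since $n$ was arbitrary, Claim 3 follows.

\smallskip
Let $g_*$ be the common value of the $g_f$. If $i\in E_0$ and $a_i$ is compatible with $a$, then $i\in E(f)$ for some $f\in[a]$. By Claim 1 we may take $f$ rich, so $g_*(w_i)=v_i$. Therefore $a$ forces that $\dot g$ agrees with $g_*$ at infinitely many points of $\D$. As $R>1$, it forces that $\dot g$ has the same Taylor coefficients as the ground model function $g_*$. This contradicts the choice of $\dot g$.
\end{proof}

\section{Concluding Remarks}\label{sec_Concluding}

A Wetzel family on $\D$ can be composed with any non-constant holomorphic map $\Omega\to\D$. So in the model of Theorem~\ref{thm_Domain}, every domain with a non-constant bounded holomorphic function carries a Wetzel family. By the Riemann Mapping Theorem, the plane is then the only simply connected domain in $\C$ without one. We do not know whether it is consistent that the domains carrying Wetzel families are \emph{exactly} those with non-constant bounded holomorphic functions.

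Case (c) of Theorem~\ref{thm_Interp} controls the values of an increasing analytic bijection, but not those of its inverse, whereas the sparse analytic systems of~\cite{CCL} require both. We have not addressed the two-sided problem. Finally, the proof of Lemma~\ref{lem_OnePoint} depends on Cohen genericity, and our methods leave open whether a universal set can be meager when CH fails.

\end{document}
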